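# Exact Provable Robustness of Multiclass Quantum Classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quantum classifier can be certified against input perturbations from the probabilities $p_A$ and $p_B$ of its two most likely classes. Weber et al. obtained such a certificate from binary quantum hypothesis testing (QHT), proved it tight for $p_A+p_B=1$, and left the remaining regime open. We give a robustness condition that is necessary and sufficient for all states, all class probabilities and any number of classes. We prove that the QHT condition loses at most a factor $\sqrt2$ in the gap $\sqrt{p_A}-\sqrt{p_B}$, and that this constant is optimal. We then solve the exact condition in two settings. For a pure benign state and an arbitrary adversarial state, we find the optimal trace-distance radius, which is up to twice the Hölder bound. For depolarization smoothing, which Weber et al. solved for pure qubit states with $p_A+p_B=1$, we determine the optimal fidelity radius for mixed states in every dimension and for any number of classes.

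## I. Introduction

Classification is among the most studied applications of quantum computers to machine learning [1]. Like classical models, quantum classifiers can be misled by small changes to their input, whether caused by hardware noise or by an attacker [2,3]. One therefore wants certificates that rule out a change of prediction. The most convenient certificates use only observed class probabilities, since these can be estimated without a description of the device.

Several such certificates are known. Du et al. [4] derived one from the differential privacy of depolarizing noise. Weber, Liu, Li, Zhang and Zhao [5] compared the classifier with two optimal hypothesis tests, and showed that the resulting condition is necessary when the top two probabilities sum to one. Guan, Fang and Ying [6] proved a multiclass fidelity bound, which has since been used on superconducting hardware [7] and remains the standard bound of its kind [8]. More can be certified when the classifier is known in full [6], and recent work treats query access with a known readout [9].

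The multiclass picture has nevertheless remained incomplete. Ref. [5] asks for a characterization of robustness when $p_A+p_B<1$, and for a tight trace-distance bound when the adversarial state is mixed. Its closed form for depolarization smoothing covers only pure qubit states. The fidelity bound of Ref. [6] shows that the QHT condition can be improved for pure states. However, it does not identify the robust region for given mixed states, and it does not take smoothing into account.

Classically, two Neyman–Pearson tests suffice for a tight multiclass certificate [10,11], because likelihood-ratio tests are nested and can be performed together. Optimal quantum tests at different thresholds need not be nested.

In this work, we replace the two binary tests by one three-outcome measurement, in which the remaining classes act as an inconclusive result. We provide (1) an exact robustness condition, (2) a sharp bound on what binary testing loses, (3) the optimal trace-distance radius around a pure state, and (4) the optimal fidelity radius under depolarization smoothing. Table I compares these results with earlier ones.

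'Results' introduces the setting, states the theorems and gives an example. 'Discussion' describes their scope and what remains open. The theorems are proved in 'Methods', and the closed forms for smoothing in the Supplementary Notes.

**Table I. Summary of results.**

| Setting | Earlier result | This work |
|---|---|---|
| Arbitrary states | QHT condition, tight for $p_A+p_B=1$ [5] | Tight for all $p_A,p_B$ (Theorem 1) |
| Loss of the QHT condition | Computable for pure states from [5,6] | Optimal factor $\sqrt2$ for all states (Theorem 3) |
| Trace distance, pure benign state | Radius $(p_A-p_B)/2$ [5] | Optimal radius, up to twice as large (Theorem 4) |
| Depolarization smoothing | Tight radius for pure qubits, $p_A+p_B=1$ [5] | Optimal fidelity radius for all dimensions and class probabilities (Theorem 5) |

## II. Results

### A. Preliminaries

*Notation.* The Hilbert space $\mathcal H$ has finite dimension $d\ge2$. The benign state is $\sigma$ and the adversarial state is $\rho$. We write $T=\frac12\|\rho-\sigma\|_1$ for their trace distance and $F=\|\sqrt\sigma\sqrt\rho\|_1^2=\cos^2\theta$, with $\theta\in[0,\pi/2]$, for their fidelity. An effect is an operator $0\le M\le\mathbb 1$.

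*Quantum classifiers.* In the Heisenberg picture, a $K$-class classifier is a POVM $\{\Lambda_k\}$ with scores $y_k(\omega)=\operatorname{Tr}[\Lambda_k\omega]$. It predicts the class with the largest score. We call it *consistent* if

$$y_{k_A}(\sigma)\ge p_A>p_B\ge\max_{k\ne k_A}y_k(\sigma).\tag{1}$$

Replacing $p_A$ by $\max\{p_A,1-(K-1)p_B\}$, and then $p_B$ by $\min\{p_B,1-p_A\}$, leaves the set of consistent classifiers unchanged. We therefore assume

$$p_A+p_B\le1\le p_A+(K-1)p_B,\tag{2}$$

and abbreviate

$$a=p_A,\qquad b=p_B,\qquad c=p_C=1-a-b,\qquad m=a-b.$$

A state $\rho$ is *robust* if every consistent classifier satisfies $y_{k_A}(\rho)>y_k(\rho)$ for all $k\ne k_A$. Ties count as failures.

*Quantum hypothesis testing.* Let $\beta^*_\alpha$ be the minimum of $\operatorname{Tr}[\rho(\mathbb 1-M)]$ over effects with $\operatorname{Tr}[\sigma M]\le\alpha$. The QHT condition of Ref. [5] states that $\rho$ is robust if

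$$\Delta^{\rm Q}_{a,b}(\sigma,\rho):=\beta^*_{1-a}+\beta^*_b-1>0.\tag{3}$$

The Hölder bound [5] and the fidelity bound [6, Lemma 1] state, respectively, that $\rho$ is robust if

$$T<\frac m2\qquad\text{or}\qquad\sqrt{1-F}<\frac{\sqrt a-\sqrt b}{\sqrt2}.\tag{4}$$

### B. Robustness condition from three-outcome testing

Condition (3) optimizes the effects of the two competing classes separately, although in a classifier they belong to one POVM. Restoring this constraint gives the *worst-case margin*, defined for all $a,b\ge0$ with $a+b\le1$ by

$$\begin{aligned}\Delta_{a,b}(\sigma,\rho):=\min\ &\operatorname{Tr}[\rho(\Lambda_A-\Lambda_B)]\\ \text{s.t. }&\operatorname{Tr}[\sigma\Lambda_A]\ge a,\quad\operatorname{Tr}[\sigma\Lambda_B]\le b,\\&\Lambda_A,\Lambda_B\ge0,\quad\Lambda_A+\Lambda_B\le\mathbb 1.\end{aligned}\tag{5}$$

The effect $\Lambda_C=\mathbb 1-\Lambda_A-\Lambda_B$ plays the role of the inconclusive outcome in state discrimination [12].

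**Theorem 1 (Exact robustness condition).** *Under (2), the state $\rho$ is robust if and only if $\Delta_{a,b}(\sigma,\rho)>0$. If this fails, a classifier that is fooled by $\rho$ can be chosen to reproduce on $\sigma$ any prescribed distribution whose two largest entries are $a$ and $b$. Moreover,*

$$\Delta_{a,b}=\sup\big\{sa-tb-\operatorname{Tr}Y:\ s,t\ge0,\ Y\ge0,\ Y\ge s\sigma-\rho,\ Y\ge\rho-t\sigma\big\}.\tag{6}$$

Thus, once the top two probabilities are known, the others carry no further information about robustness. Any triple $(s,t,Y)$ with a positive value in (6) is a checkable proof of robustness. The QHT condition corresponds to the restricted choice $Y=(s\sigma-\rho)_++(\rho-t\sigma)_+$.

*Optimality of binary testing.* We next determine when this restriction costs nothing.

**Theorem 2 (Tightness of QHT).** *We have $\Delta_{a,b}\ge\Delta^{\rm Q}_{a,b}$, with equality if and only if there are optimal tests at levels $b$ and $1-a$ that satisfy $M_b\le M_{1-a}$. Equality holds for all $a,b\ge0$ with $a+b\le1$ if and only if $\sigma$ and $\rho$ commute.*

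For $a+b=1$ the two levels coincide, and we recover the tightness theorem of Ref. [5]. Related equality questions for quantum $f$-divergences are studied in Ref. [13].

For pure states, the gap can be read off from published bounds. Write $a=\sin^2\varphi_A$ and $b=\sin^2\varphi_B$. By Lemma 1 of Ref. [5], condition (3) is then equivalent to

$$2\theta<\varphi_A-\varphi_B.\tag{7}$$

The infidelity allowed by (4) is larger by the factor $1+\cos(\varphi_A+\varphi_B)$, which exceeds one whenever $a+b<1$. So (3) is not a necessary condition at any such $(a,b)$. The next theorem bounds the loss for all states and in all dimensions.

**Theorem 3 (Sharp loss of QHT).** *Let $a>b\ge0$ with $a+b\le1$, and define $\tilde a,\tilde b$ by*

$$\sqrt{\tilde a}+\sqrt{\tilde b}=\sqrt a+\sqrt b,\qquad\sqrt{\tilde a}-\sqrt{\tilde b}=\frac{\sqrt a-\sqrt b}{\sqrt2}.\tag{8}$$

*Then, for all states $\sigma$ and $\rho$,*

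$$\sqrt2\,\Delta_{\tilde a,\tilde b}\ \le\ \Delta^{\rm Q}_{a,b}\ \le\ \Delta_{a,b}.\tag{9}$$

*In particular, $\Delta_{\tilde a,\tilde b}>0$ implies $\Delta^{\rm Q}_{a,b}>0$. This implication fails if $\sqrt2$ in (8) is replaced by any constant in $[1,\sqrt2)$.*

The proof merges the two Helstrom tests into a single measurement. The constant $1/\sqrt2$ is familiar from the joint measurability of two noisy effects [14]. That construction adds uniform noise, whereas here we must control class probabilities that may be arbitrarily small.

### C. Closed form robustness conditions

Many encodings produce a pure benign state, while noise or an attack may produce any mixed state. In this case, (5) reduces to a concave maximization over three real numbers.

**Lemma 1.** *Let $\sigma=|\psi\rangle\langle\psi|$, $\rho=\sum_i\lambda_i|i\rangle\langle i|$ and $a>b>0$. Put $x=(\sqrt a,\sqrt c)^{\mathsf T}$ and $W=\operatorname{diag}(2,1)$. Then*

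$$1+\Delta_{a,b}=\sup_{\Gamma>0}\Big\{x^{\mathsf T}\Big[\sum_i|\langle i|\psi\rangle|^2(\lambda_iW+\Gamma)^{-1}\Big]^{-1}x-\operatorname{Tr}\Gamma\Big\},\tag{10}$$

*where $\Gamma$ ranges over real positive definite $2\times2$ matrices.*

The largest trace-distance ball inside the robust region has an explicit radius.

**Theorem 4 (Optimal trace-distance radius).** *Let $\sigma$ be pure. Every state $\rho$ with*

$$T(\rho,\sigma)<r_T:=\frac{\sqrt{(1+2b)^2+8m}-(1+2b)}4\tag{11}$$

*is robust. If $d\ge3$, or if $c=0$, there is a state at distance exactly $r_T$ that is not robust.*

The radius solves $2r^2+(1+2b)r=m$. At $r=m/2$ the left side equals $m-mc/2$, so $r_T\ge m/2$, with equality only for $c=0$. The ratio of $r_T$ to the Hölder radius is $2/(1+2b+2r_T)$. It tends to $5/3$ near a ten-way tie, and to $2$ as $a\to0$.

Some assumption on $\sigma$ is needed. The states $\operatorname{diag}(a,b,c)$ and $\operatorname{diag}(\frac{a+b}2,\frac{a+b}2,c)$ attain the Hölder bound.

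### D. Toy example with single-qubit states

Consider a ten-class classifier with $a=1/2$ and $b=1/10$. Let $\sigma$ and $\rho$ have Bloch vectors $(0,0,1)$ and $(2/5,0,4/5)$.

*Hypothesis testing view.* The projectors with Bloch vectors $(-1,0,0)$ and $(3/5,0,-4/5)$ have probabilities $1/2$ and $1/10$ on $\sigma$. Both have probability $3/10$ on $\rho$, so the QHT condition fails. The two bounds in (4) fail as well, because $T=\sqrt5/10>1/5$ and $1-F=1/10>(3-\sqrt5)/10$.

*Classification robustness view.* The two projectors are not orthogonal, so no classifier contains both. In fact,

$$T=\frac{\sqrt5}{10}\approx0.224<r_T=\frac{\sqrt{29}-3}{10}\approx0.239.$$

Theorem 4 therefore certifies a state that none of the conditions (3) and (4) certifies.

### E. Robustness certification

The results apply to finitely many measurement shots as follows.

1. Run the classifier $N$ times on $\sigma$, and let $\hat y_1\ge\hat y_2$ be the two largest frequencies.
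2. Set $\delta=\sqrt{\ln(2K/\alpha)/(2N)}$, $a=\hat y_1-\delta$ and $b=\hat y_2+\delta$. Abstain if $a\le b$.
3. Return the most frequent class and the applicable condition from Theorem 1, 4 or 5.

Condition (2) holds automatically. By Hoeffding's inequality and a union bound, (1) holds with probability at least $1-\alpha$. The top class need not have probability above $1/2$.

### F. Randomized inputs with depolarization smoothing

We now let the classifier act on $\mathcal D(\omega)=(1-p)\omega+p\mathbb 1/d$, with $0<p<1$. The bounds (1) refer to $\mathcal D(\sigma)$, while $F$ is the fidelity before smoothing. We assume $b>0$ and put

$$\eta=1-p,\qquad\kappa=p\Big(1-\frac2d\Big),\qquad g=\frac{1-\kappa}\eta=1+\frac{2p}{d\eta}.$$

*Reduction to pure states.* Purification does not help directly, since it changes the dimension and hence the noise. Instead we use the following form of Uhlmann's theorem.

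**Lemma 2.** *For any states $\sigma,\rho$ and unit vectors $\psi,\phi\in\mathcal H$ with $|\langle\psi|\phi\rangle|^2=F(\sigma,\rho)$, there is a mixture of unitary channels that maps $\psi$ to $\sigma$ and $\phi$ to $\rho$.*

The analogous statement for general channels is due to Dodd and Nielsen [15], and related simultaneous decompositions are due to Uhlmann [16]. Our proof uses a zero-diagonal basis, a device from local state discrimination [17].

*Proof.* By the polar decomposition, there is a unitary $U$ such that $X=\sqrt\sigma$ and $Z=\sqrt\rho\,U$ satisfy $X^\dagger Z\ge0$. Then $\operatorname{Tr}[X^\dagger Z]=\cos\theta$, and the matrices

$$H_1=X^\dagger X-Z^\dagger Z,\qquad H_2=X^\dagger Z-\cos\theta\,X^\dagger X$$

are Hermitian and traceless. Every traceless complex matrix has zero diagonal in some orthonormal basis [18]. Applied to $H_1+iH_2$, this gives a basis $\{e_j\}$ with

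$$\|Xe_j\|^2=\|Ze_j\|^2=:q_j,\qquad\langle Xe_j|Ze_j\rangle=q_j\cos\theta.$$

Choose phases so that $\langle\psi|\phi\rangle=\cos\theta$. For each $q_j>0$, equality of Gram matrices gives a unitary $U_j$ with $U_j\psi=Xe_j/\sqrt{q_j}$ and $U_j\phi=Ze_j/\sqrt{q_j}$. The channel $\sum_jq_jU_j(\cdot)U_j^\dagger$ maps $\psi$ to $XX^\dagger=\sigma$ and $\phi$ to $ZZ^\dagger=\rho$. ∎

*The optimal radius.* Let $n=(1,0)$ and $n_\theta=(\cos2\theta,\sin2\theta)$. Consider the following convex program over three vectors in the plane:

$$\begin{aligned}L_d(\theta):=\max\ &(u_B-u_A)\cdot(n_\theta-n)\\ \text{s.t. }&u_A+u_B+u_C=0,\quad|u_A|+|u_B|+|u_C|\le\eta,\\&g|u_k|+u_k\cdot n\le p_k\quad(k=A,B,C).\end{aligned}\tag{12}$$

Let $R_d$ be the least $\sin\theta$ with $L_d(\theta)\ge m$, and set $R_d=\infty$ if there is none.

**Theorem 5 (Optimal smoothing radius).** *For all states with $F(\sigma,\rho)=\cos^2\theta$,*

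$$\Delta_{a,b}(\mathcal D(\sigma),\mathcal D(\rho))\ge m-L_d(\theta),\tag{13}$$

*with equality for pure states. The function $L_d$ is nondecreasing. Hence $\sqrt{1-F}<R_d$ is sufficient for robustness for all states, and necessary for every pair of pure states.*

The program has four free variables regardless of $d$ and $K$, and $R_d$ can be found by bisection. For pure states, $R_d$ is also the trace-distance radius. In the next two results, a radius above one means that every state is robust.

**Corollary 1 (Every dimension, $a+b=1$).** *Let $m_*=2(\kappa+\eta^2-\kappa^2)/(1+\eta^2-\kappa^2)$. Then*

$$R_d=\begin{cases}\dfrac m{2\eta},&m\le2\kappa,\\[2mm]\sin\Big(\dfrac12\arcsin\dfrac\kappa\eta+\dfrac12\arcsin\dfrac{m-\kappa}\eta\Big),&2\kappa<m<m_*,\\[2mm]\dfrac m2\sqrt{\dfrac{g^2-1}{1-m}},&\text{otherwise.}\end{cases}\tag{14}$$

For $d=2$ we have $\kappa=0$, and (14) reduces to the pure qubit formula of Ref. [5]. The corollary extends that formula to all dimensions and, in terms of fidelity, to mixed states.

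**Corollary 2 (Any number of classes).** *For every $d$, we have $R_d\ge R_\infty$, where*

$$R_\infty=\begin{cases}\dfrac{\sqrt a-\sqrt b}{\sqrt{2\eta}},&\eta\ge a+b,\\[2mm]\sin\Big(\arcsin\sqrt{\dfrac{a+b}{2\eta}}-\arcsin\sqrt{\dfrac b\eta}\Big),&\dfrac{a+3b}2\le\eta\le a+b,\\[2mm]\dfrac m{2\eta},&\eta\le\dfrac{a+3b}2.\end{cases}\tag{15}$$

*If $R_\infty<1$, then $R_d\to R_\infty$ as $d\to\infty$. Thus (15) is the best dimension-independent radius.*

In the first regime, (15) exceeds the fidelity bound in (4) by the factor $1/\sqrt{1-p}$. It strictly exceeds the radius $m/(2\eta)$ given by the smoothed Hölder bound [5] whenever $\eta>(a+3b)/2$. For $a=1/2$, $b=1/10$ and $p=1/5$, these three radii are approximately $0.309$, $0.276$ and $0.250$. The differential privacy radius of Ref. [4] decays as $1/d$ at fixed $a,b,p$, whereas (15) holds in every dimension.

## III. Discussion

Multiclass quantum robustness is governed by a three-outcome test. Two binary tests give the exact margin at all class probabilities only for commuting states, and in general they lose at most a factor $\sqrt2$ in the gap $\sqrt{p_A}-\sqrt{p_B}$. Together with Theorem 4, this answers the two questions of Ref. [5] recalled in the Introduction.

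Our optimality statements concern certificates that use the class probabilities, the stated information about the inputs, and the smoothing channel. A particular classifier may be more robust than the worst consistent one. Also, the smoothing radii are compared at equal observed probabilities. Noise changes those probabilities, so Theorem 5 does not say that adding noise helps a fixed classifier.

Three problems remain open. We have no closed form for (12) at finite $d$ when $c>0$. We do not know how the optimal trace-distance radius depends on the spectrum of a mixed benign state. Finally, mixtures of unitaries need not commute with qubit-wise depolarization, so local noise requires a different reduction.

## IV. Methods

### A. Proof of Theorem 1

Take a minimizer of (5). Scaling $\Lambda_A$ down achieves $\operatorname{Tr}[\sigma\Lambda_A]=a$. Since $a+b\le1$, moving a fraction of $\Lambda_C$ to $\Lambda_B$ then achieves $\operatorname{Tr}[\sigma\Lambda_B]=b$. Neither step increases the objective. The minimum is therefore attained by a POVM with probabilities exactly $(a,b,c)$ on $\sigma$. We call such a POVM *normalized*.

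For a consistent classifier and $k\ne k_A$, the pair $(\Lambda_{k_A},\Lambda_k)$ is feasible for (5). Hence $y_{k_A}(\rho)-y_k(\rho)\ge\Delta_{a,b}$, which proves sufficiency.

Conversely, suppose $\Delta_{a,b}\le0$ and take a normalized minimizer. If $c=0$, add $\Lambda_C$ to $\Lambda_B$. If $c>0$, divide $\Lambda_C$ among the other $K-2$ classes in proportion to their prescribed probabilities. Equal shares are always allowed, since $c\le(K-2)b$ by (2). The resulting classifier is consistent and satisfies $y_{k_A}(\rho)\le y_{k_B}(\rho)$.

For (6), introduce multipliers $s,t\ge0$ for the two trace constraints. The set of POVMs is compact and convex, and the Lagrangian is affine in each argument. The minimax theorem gives

$$\Delta_{a,b}=\sup_{s,t\ge0}\Big\{sa-tb-\max_\Lambda\big(\operatorname{Tr}[(s\sigma-\rho)\Lambda_A]+\operatorname{Tr}[(\rho-t\sigma)\Lambda_B]\big)\Big\}.$$

For Hermitian operators $H_k$, the maximum of $\sum_k\operatorname{Tr}[H_k\Lambda_k]$ over POVMs equals the minimum of $\operatorname{Tr}Y$ subject to $Y\ge H_k$ for all $k$ [19]. Taking $H_C=0$ gives (6). ∎

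### B. Proof of Theorem 2

The margin $\Delta^{\rm Q}_{a,b}$ is the value of (5) when $\Lambda_A+\Lambda_B\le\mathbb 1$ is relaxed to $\Lambda_A,\Lambda_B\le\mathbb 1$. The minimizers of the relaxation are the pairs $(\mathbb 1-M_{1-a},M_b)$ formed from optimal tests. Such a pair is feasible for (5) exactly when $M_b\le M_{1-a}$. This proves the first claim.

If the states commute, order a common eigenbasis by decreasing likelihood ratio. The classical Neyman–Pearson tests fill the basis in this order, so they are nested.

Now suppose that equality always holds, and restrict to the support of $\sigma+\rho$. The polynomial $\det(\rho-t\sigma)$ is nonzero at $t=-1$, so it has finitely many roots. Call $t>0$ *regular* if it is not a root.

For regular $t$, the projector $P_t$ onto the positive eigenspace of $\rho-t\sigma$ is the unique effect maximizing $\operatorname{Tr}[(\rho-t\sigma)M]$. It is therefore the unique optimal test at level $\alpha_t=\operatorname{Tr}[\sigma P_t]$. For regular $s<t$, adding the two optimality inequalities gives $\alpha_t\le\alpha_s$. Equality at $(a,b)=(1-\alpha_s,\alpha_t)$ then yields $P_t\le P_s$.

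The rank of $P_t$ is constant on each interval of regular values, so $P_t$ itself is constant there. It thus commutes with $\rho-t\sigma$ for two different values of $t$, and hence with both states.

This finite chain of projectors splits the space into common invariant subspaces. On each of them there is a $t_*\in[0,\infty]$ such that $\rho>t\sigma$ for regular $t<t_*$ and $\rho<t\sigma$ for regular $t>t_*$. Taking limits gives $\rho=t_*\sigma$ on that subspace, or $\sigma=0$ if $t_*=\infty$. The states therefore commute. ∎

### C. Proof of Theorem 3

Let $Q_A,Q_B$ be effects with $\operatorname{Tr}[\rho(Q_A-Q_B)]=\Delta^{\rm Q}_{a,b}$ that are feasible for the relaxation above. By scaling $Q_A$ and mixing $Q_B$ with the identity, we may assume $\operatorname{Tr}[\sigma Q_A]=a$ and $\operatorname{Tr}[\sigma Q_B]=b$. Define

$$V_k=\big(\sqrt{Q_k},\ \sqrt{\mathbb 1-Q_k}\big):\mathcal H\oplus\mathcal H\to\mathcal H,\qquad k=A,B,$$

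and let $J$ embed $\mathcal H$ as the first summand. Then $V_kV_k^\dagger=\mathbb 1$ and $J^\dagger V_k^\dagger V_kJ=Q_k$. Multiplying $V_B$ on the left by a unitary preserves these identities, so we may arrange that $C=V_AV_B^\dagger$ satisfies $0\le C\le\mathbb 1$. Put

$$E_+=\frac{V_A+V_B}2,\qquad E_-=\frac{V_A-V_B}{\sqrt2}.$$

Then

$$E_+E_+^\dagger=\frac{\mathbb 1+C}2\le\mathbb 1,\qquad E_-E_-^\dagger=\mathbb 1-C\le\mathbb 1,\qquad E_+E_-^\dagger=0.$$

So $E_+^\dagger E_+$ and $E_-^\dagger E_-$ are effects with orthogonal supports, and their sum is at most $\mathbb 1$. Define

$$W_A=\frac{(E_++E_-)J}{\sqrt2},\qquad W_B=\frac{(E_+-E_-)J}{\sqrt2},\qquad\Lambda_k=W_k^\dagger W_k.$$

Expanding the products gives

$$\Lambda_A+\Lambda_B\le\mathbb 1,\qquad\Lambda_A-\Lambda_B=\frac{Q_A-Q_B}{\sqrt2}.$$

The triangle inequality for the Hilbert–Schmidt norm gives

$$\sqrt{\operatorname{Tr}[\sigma\Lambda_B]}=\|W_B\sqrt\sigma\|_2\le\Big(\frac12-\frac1{2\sqrt2}\Big)\sqrt a+\Big(\frac12+\frac1{2\sqrt2}\Big)\sqrt b=\sqrt{\tilde b}.$$

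Since $\tilde a-\tilde b=m/\sqrt2$, the probabilities of $\Lambda_A$ and $\Lambda_B$ on $\sigma$ are $\tilde a-\delta$ and $\tilde b-\delta$ for some $\delta\ge0$. Also $\tilde a+\tilde b\le a+b\le1$, so $\operatorname{Tr}[\sigma\Lambda_C]\ge2\delta$. Moving equal fractions of $\Lambda_C$ to $\Lambda_A$ and $\Lambda_B$ raises their probabilities to $\tilde a$ and $\tilde b$ and leaves their difference unchanged. This proves the first inequality in (9). The second is Theorem 2.

For optimality, replace $\sqrt2$ in (8) by $\gamma\in[1,\sqrt2)$. Take $b=a/4$ and pure states with $2\theta=\varphi_A-\varphi_B$, so that (7) fails. As $a\to0$,

$$\sin\theta\sim\frac{\sqrt a-\sqrt b}2,\qquad\text{while}\qquad\frac{\sqrt{\tilde a}-\sqrt{\tilde b}}{\sqrt2}=\frac{\sqrt a-\sqrt b}{\gamma\sqrt2}.$$

For small $a$, the fidelity bound in (4) therefore holds at $(\tilde a,\tilde b)$. Theorem 1, with $K$ large enough for (2), gives $\Delta_{\tilde a,\tilde b}>0$. ∎

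### D. Proof of Lemma 1

For a normalized POVM, one plus the objective equals $\operatorname{Tr}[\rho(2\Lambda_A+\Lambda_C)]$. For $k=A,C$, put $f_k=\Lambda_k\psi/\sqrt{p_k}$, with $f_C=0$ if $c=0$. Cauchy–Schwarz gives $|f_k\rangle\langle f_k|\le\Lambda_k$. Replacing $\Lambda_k$ by $|f_k\rangle\langle f_k|$ and assigning the remainder to $\Lambda_B$ preserves the probabilities and does not increase the objective. With $G=(f_A,f_C)$, we obtain

$$1+\Delta_{a,b}=\min\big\{\operatorname{Tr}[G^\dagger\rho GW]:\ G\in\mathbb C^{d\times2},\ G^\dagger G\le\mathbb 1,\ G^\dagger\psi=x\big\}.$$

Choose the phases of the eigenbasis of $\rho$ so that $\psi$ is real. By convexity, $G$ may then be taken real. The point $G=\psi x^{\mathsf T}$ is strictly feasible because $b>0$, so strong duality holds with a multiplier $\Gamma\ge0$ for $G^{\mathsf T}G\le\mathbb 1$. Adding $\varepsilon\mathbb 1$ to $\Gamma$ lowers the dual value by at most $2\varepsilon$, so it suffices to consider $\Gamma>0$.

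In terms of the rows $G_i$, the Lagrangian is $\sum_iG_i(\lambda_iW+\Gamma)G_i^{\mathsf T}-\operatorname{Tr}\Gamma$. Its minimum subject to $\sum_i\psi_iG_i=x^{\mathsf T}$ is the expression in braces in (10). ∎

### E. Proof of Theorem 4

Write $r=r_T$ and $\sigma=|\psi\rangle\langle\psi|$. The equation $2r^2+(1+2b)r=m$ is equivalent to

$$\frac{2a}{1+2r}+\frac c{1+r}=1.\tag{16}$$

*Sufficiency.* Suppose $\rho$ is not robust, and take a normalized minimizer of (5). A Naimark isometry preserves purity and trace distance, so we may assume that the POVM is projective. The operator $O=2\Lambda_A+\Lambda_C$ satisfies $\operatorname{Tr}[\rho O]\le1$. Put

$$z=(\mathbb 1+rO)^{-1}\psi,\qquad v=Oz,\qquad\mu=\langle z|O|z\rangle.$$

Then $\psi=z+rv$, and (16) says that $\langle\psi|v\rangle=1$. It follows that $\mu=1-r\|v\|^2$. Cauchy–Schwarz gives $|v\rangle\langle v|\le\mu O$, and therefore

$$\langle v|(\sigma-\rho)|v\rangle\ge1-\mu=r\|v\|^2.$$

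So $\sigma-\rho$ has an eigenvalue of at least $r$, and $T\ge r$.

*Necessity.* Choose orthonormal vectors such that $\psi=\sqrt a|A\rangle+\sqrt b|B\rangle+\sqrt c|C\rangle$, omitting $|C\rangle$ if $c=0$. Measure in this basis, and assign the orthogonal complement to class $B$. With $z,v,\mu$ as above, we have $z_A=\sqrt a/(1+2r)$, $z_B=\sqrt b$ and $\mu=2z_A^2+z_C^2$.

We claim that $z_A\ge z_B$. Otherwise the left side of (16) would be less than $2\sqrt{ab}+c\le1$. Hence

$$\rho=\frac{|z\rangle\langle z|+(z_A^2-z_B^2)|B\rangle\langle B|}\mu$$

is a state, and it gives equal scores to $A$ and $B$. By Theorem 1, it is not robust.

Since $v_B=0$, we have $\rho v=z$, and so $(\sigma-\rho)v=\psi-z=rv$. Because $\sigma$ has rank one, $\sigma-\rho$ has at most one positive eigenvalue. Thus $T=r$. ∎

### F. Proof of Theorem 5

The channel $\Phi$ of Lemma 2 is unital and therefore commutes with $\mathcal D$. Any POVM $\{\Lambda_k\}$ has the same statistics on $(\mathcal D(\sigma),\mathcal D(\rho))$ as $\{\Phi^\dagger(\Lambda_k)\}$ has on $(\mathcal D(\psi),\mathcal D(\phi))$. It thus suffices to prove equality in (13) for pure states.

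Let $S$ be a two-dimensional subspace containing $\psi$ and $\phi$, with Pauli matrices $\boldsymbol\tau$ chosen so that their Bloch vectors are $n$ and $n_\theta$. Write the compression to $S$ of a normalized POVM as $(t_k\mathbb 1+u_k\cdot\boldsymbol\tau)/\eta$. Then

$$|u_k|\le t_k,\qquad\sum_kt_k=\eta,\qquad\sum_ku_k=0.$$

A pure state in $S$ with Bloch vector $n'$ has smoothed scores

$$y_k=gt_k+u_k\cdot n'+e_k,\qquad e_k=\frac pd\operatorname{Tr}[\Lambda_k\Pi_{S^\perp}]\ge0,\qquad\sum_ke_k=\kappa.\tag{17}$$

After projection onto the plane of $n$ and $n_\theta$, the vectors $u_k$ are therefore feasible for (12). The margin on $\mathcal D(\phi)$ is $m-(u_B-u_A)\cdot(n_\theta-n)$.

Conversely, let $(u_k)$ be feasible for (12), and put $\bar t_k=(p_k-u_k\cdot n)/g$. Then $\bar t_k\ge|u_k|$ and $\sum_k|u_k|\le\eta\le1/g=\sum_k\bar t_k$. We can thus choose $t_k\in[|u_k|,\bar t_k]$ with sum $\eta$. The numbers $e_k=g(\bar t_k-t_k)$ are nonnegative and sum to $\kappa$. Hence

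$$\Lambda_k=\frac{t_k\mathbb 1+u_k\cdot\boldsymbol\tau}\eta\ \oplus\ \frac{e_k}\kappa\,\Pi_{S^\perp}$$

is a normalized POVM that realizes (17), with the second summand absent if $d=2$. This proves equality.

For monotonicity we use the Alberti–Uhlmann theorem [20]. It states that a channel maps qubit states $(\omega_1,\omega_2)$ to qubit states $(\omega_1',\omega_2')$ if and only if $\|\omega_1-t\omega_2\|_1\ge\|\omega_1'-t\omega_2'\|_1$ for all $t\ge0$.

Our two smoothed states agree on $S^\perp$. On $S$, they are $1-\kappa$ times the qubit states with Bloch vectors $n_\theta/g$ and $n/g$. For these, the relevant norm is $\max\{|1-t|,\,|n_\theta-tn|/g\}$, which is nondecreasing in $\theta$. The pair at a smaller angle is therefore the image under a channel of the pair at a larger angle. Pulling back POVMs shows that $L_d$ is nondecreasing. The last assertion now follows from Theorem 1. ∎

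## References

1. J. Biamonte et al., *Nature* **549**, 195 (2017).
2. N. Liu and P. Wittek, *Phys. Rev. A* **101**, 062331 (2020).
3. S. Lu, L.-M. Duan and D.-L. Deng, *Phys. Rev. Research* **2**, 033212 (2020).
4. Y. Du, M.-H. Hsieh, T. Liu, D. Tao and N. Liu, *Phys. Rev. Research* **3**, 023153 (2021).
5. M. Weber, N. Liu, B. Li, C. Zhang and Z. Zhao, *npj Quantum Inf.* **7**, 76 (2021); arXiv:2009.10064.
6. J. Guan, W. Fang and M. Ying, Robustness verification of quantum classifiers, CAV 2021; arXiv:2008.07230.
7. H.-F. Zhang et al., arXiv:2505.16714 (2025).
8. J. Guan and M. Ying, arXiv:2605.29877 (2026).
9. J. Guan and M. Huang, arXiv:2609.11637 (2026).
10. J. Cohen, E. Rosenfeld and J. Z. Kolter, Certified adversarial robustness via randomized smoothing, ICML 2019.
11. K. Dvijotham et al., A framework for robustness certification of smoothed classifiers using $f$-divergences, ICLR 2020.
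12. J. Fiurášek and M. Ježek, *Phys. Rev. A* **67**, 012321 (2003); Y. C. Eldar, *Phys. Rev. A* **67**, 042309 (2003).
13. F. Hiai, M. Mosonyi and M. Tomamichel, arXiv:2607.08760 (2026).
14. P. Busch, T. Heinosaari, J. Schultz and N. Stevens, *EPL* **103**, 10002 (2013).
15. J. L. Dodd and M. A. Nielsen, arXiv:quant-ph/0111053 (2001).
16. A. Uhlmann, arXiv:quant-ph/0007018 (2000).
17. J. Walgate, A. J. Short, L. Hardy and V. Vedral, *Phys. Rev. Lett.* **85**, 4972 (2000).
18. P. A. Fillmore, *Amer. Math. Monthly* **76**, 167 (1969).
19. H. P. Yuen, R. S. Kennedy and M. Lax, *IEEE Trans. Inf. Theory* **21**, 125 (1975).
20. P. M. Alberti and A. Uhlmann, *Rep. Math. Phys.* **18**, 163 (1980).

## Supplementary Note 1: Proof of Corollary 1

Here $c=0$ and $b=(1-m)/2$. Since $g>1$, the constraint for $C$ in (12) forces $u_C=0$. Write $u=u_B=-u_A$. The objective is $2u\cdot(n_\theta-n)$, and the constraints are

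$$|u|\le\eta/2,\qquad g|u|+u\cdot n\le b,\qquad g|u|-u\cdot n\le a.\tag{S1}$$

*Lower bound.* For $t\in[1,1/(1-m)]$, put $\lambda=t-1\ge0$ and $\nu=(m-\lambda(1-m))/\eta\ge0$. If $|n_\theta-tn|<\lambda g+\nu$, then every feasible $u\ne0$ satisfies

$$u\cdot(n_\theta-n)<\lambda(g|u|+u\cdot n)+\nu|u|\le\lambda b+\frac{\nu\eta}2=\frac m2.$$

We have $|n_\theta-tn|^2=(t-1)^2+4t\sin^2\theta$ and $\lambda g+\nu=(\kappa+t(m-\kappa))/\eta$. Hence $L_d(\theta)<m$ whenever

$$\sin^2\theta<\frac{(\kappa+t(m-\kappa))^2-\eta^2(t-1)^2}{4\eta^2t}.\tag{S2}$$

The choices $t=1$ and $t=1/(1-m)$ give the first and third expressions in (14). In the second case, $2\kappa<m<m_*$ implies

$$(1-m)^2(\eta^2-\kappa^2)<\eta^2-(m-\kappa)^2<\eta^2-\kappa^2,$$

and so $\kappa<m-\kappa<\eta$. Define angles in $[0,\pi/2)$ by $\sin\chi_1=(m-\kappa)/\eta$ and $\sin\chi_2=\kappa/\eta$. The same inequalities show that $t=\cos\chi_2/\cos\chi_1$ is admissible. For this $t$, the right side of (S2) equals $\sin^2\frac{\chi_1+\chi_2}2$.

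*Attainment.* Suppose the value in (14) is at most one, and let $\sin\theta$ equal it.

In the first case, take $u=\frac\eta2(-\sin\theta,\cos\theta)$. The objective is $2\eta\sin\theta=m$, and $u\cdot n=-m/4$. The second constraint in (S1) reduces to $m\le2\kappa$, and the other two hold.

In the second case, take $u=\frac\eta2(-\sin\chi_1,\cos\chi_1)$. The first two constraints are tight, and the objective is $\eta(\sin\chi_1+\sin\chi_2)=m$.

In the third case, take $t=1/(1-m)$ and

$$u=\frac{g(1-m)}{(g^2-1)(2-m)}\cdot\frac{n_\theta-tn}{|n_\theta-tn|}.$$

Here $|n_\theta-tn|=\lambda g$, and $g|u|+u\cdot n=|u|(g^2-1)(1-m/2)/g=b$. The objective is $2\lambda b=m$. The constraint $|u|\le\eta/2$ is equivalent to $m\ge m_*$.

In the last two cases, the third constraint holds because $g|u|-u\cdot n=2g|u|-b\le1-b=a$. ∎

## Supplementary Note 2: Proof of Corollary 2

*Lower bound.* The third case follows from $L_d(\theta)\le\eta|n_\theta-n|=2\eta\sin\theta$.

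For the other two, write $R_\infty=\sin\theta_0$. Consider a normalized POVM whose scores $q_k$ on $\mathcal D(\rho)$ satisfy $q_A\le q_B$. We must show that $\theta\ge\theta_0$. Put $s_k=p\operatorname{Tr}[\Lambda_k]/d$, so that $\sum_ks_k=p$. Monotonicity of fidelity under measurement gives

$$\eta\cos\theta\le\sum_k\sqrt{(p_k-s_k)(q_k-s_k)}.$$

Take positive numbers $f_k,h_k$ with $f_kh_k\ge1$, $h_A\ge h_B$ and $h_C=(h_A+h_B)/2$. Then $\sum_kh_kq_k\le h_C$, and the arithmetic–geometric mean inequality gives

$$2\eta\cos\theta\le\sum_kf_kp_k+h_C-p\min_k(f_k+h_k).\tag{S3}$$

Write $j(h)=h+1/h$. For $h<h'$, we have $j(h)\le j(h')$ exactly when $hh'\ge1$.

In the first case, put $x=\sqrt{a/\eta}$ and $y=\sqrt{b/\eta}$, so that $\cos^2\theta_0=1-(x-y)^2/2$. Choose

$$(h_A,h_B,h_C)=\cos\theta_0\Big(\frac{2x}{x+y},\frac{2y}{x+y},1\Big),\qquad f_k=\frac1{h_k}.$$

Then $h_B<h_C<1$, and $h_Ah_C\ge1$ because $x(x-y)\le1$. The minimum in (S3) is therefore attained at $C$. Using $c-p=\eta(1-x^2-y^2)$, the right side of (S3) equals $2\eta\cos\theta_0$.

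In the second case, put $\sin^2\theta_1=(a+b)/(2\eta)$ and $\sin^2\theta_2=b/\eta$. Then $\theta_0=\theta_1-\theta_2$, $\theta_1\ge\pi/4$ and $\theta_1+\theta_2\le\pi/2$. Choose

$$h_A=\frac1{f_A}=\frac{\cos\theta_2}{\cos\theta_1},\qquad h_B=\frac1{f_B}=\frac{\sin\theta_2}{\sin\theta_1},\qquad f_C=j(h_A)-h_C.$$

We have $h_Ah_B=\sin2\theta_2/\sin2\theta_1\le1$, so the minimum in (S3) is $j(h_A)$. Since $\cot\theta_1\ge\tan\theta_2$,

$$h_Ah_C=\frac{\cos^2\theta_2+\sin\theta_2\cos\theta_2\cot\theta_1}{2\cos^2\theta_1}\ge\frac1{2\cos^2\theta_1}\ge1.$$

Hence $j(h_C)\le j(h_A)$, which gives the required inequality $f_Ch_C\ge1$. The right side of (S3) equals

$$\eta\big(f_A\cos^2\theta_2+f_B\sin^2\theta_2+h_A\cos^2\theta_1+h_B\sin^2\theta_1\big)=2\eta\cos\theta_0.$$

Thus $\theta\ge\theta_0$ in both cases.

*Convergence.* Let $R_\infty=\sin\theta_0<1$. We first exhibit feasible points of (12) for $g=1$ whose objective exceeds $m$ for all $\theta$ slightly above $\theta_0$.

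In the first case, let $\psi=(x,y,\sqrt{1-x^2-y^2})$ and $\xi_1=(1,-1,0)/\sqrt2$. Write $\psi=\sin\theta_0\,\xi_1+\cos\theta_0\,\xi_2$, where $\xi_2$ is a unit vector orthogonal to $\xi_1$. Compress the standard basis measurement to the span of $\xi_1$ and $\xi_2$, and define $u_k$ as in the proof of Theorem 5. The effects have rank at most one, so $\sum_k|u_k|=\eta$, and the numbers $|u_k|+u_k\cdot n$ are $(a,b,c-p)$. For $\phi=\sin(\theta_0-\theta)\xi_1+\cos(\theta_0-\theta)\xi_2$, the objective is

$$m+\frac{\eta(x+y)}{\sqrt2\cos\theta_0}\sin2(\theta-\theta_0).$$

In the second case, take $u_C=0$ and $u_B=-u_A=\frac\eta2(-\cos2\theta_2,\sin2\theta_2)$. The constraints for $B$ and $A$ read $b\le b$ and $\eta-b\le a$. The objective is $2\eta\sin^2(\theta+\theta_2)-2b$.

In the third case, take $u_C=0$ and $u_B=-u_A=\frac\eta2(-\sin\theta_0,\cos\theta_0)$. The constraints follow from $\eta\le(a+3b)/2$. The objective is $\eta(\sin(2\theta-\theta_0)+\sin\theta_0)$.

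Each objective equals $m$ at $\theta_0$ and is strictly increasing there. In each construction, $u_k\ne0$ only if $p_k>0$. Since $|u_k|\le\eta/2$, restoring the true value of $g$ raises the left side of the constraint for $k$ by at most $p/d$. Scaling all three vectors by $\min_{k:\,u_k\ne0}p_k/(p_k+p/d)$ restores feasibility, and this factor tends to one. Hence, for each $\theta$ slightly above $\theta_0$, we have $L_d(\theta)\ge m$ for all large $d$. Together with the lower bound, this proves $R_d\to R_\infty$. ∎
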